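\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\DD}{\mathbf{D}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\coker}{coker}

\title[Collapse and length for split extensions]{On collapse and length of the spectral sequence of a split Lie algebra extension}
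\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
\noindent We consider all Lie algebras built from finitely generated free and abelian ones by direct sums and free products. Among these, we determine the kernels for which the Hochschild-Serre spectral sequence of every split extension collapses at the second page, the kernel acting trivially on the coefficients. This extends a theorem of Degrijse and Petrosyan and shows that one case of it is false. For finite dimensional kernels in characteristic zero, we bound the length of the spectral sequence by the dimension of the radical and show that this bound is optimal. We also prove that the only nilpotent kernels that force a collapse are the abelian ones.
\end{abstract}
\maketitle

\section{Introduction}
In \cite{HS}, G. Hochschild and J.-P. Serre attached to a Lie algebra extension $0\to\fn\to\fg\to\fh\to0$ over a field $k$ and a $\fg$-module $M$ a spectral sequence
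\[ E_2^{p,q}=\HH^p(\fh,\HH^q(\fn,M))\Rightarrow \HH^{p+q}(\fg,M). \]
Suppose that the extension splits and that $\fn$ acts trivially on $M$. D. Barnes \cite{Barnes} proved that the sequence then collapses at $E_2$ if $\fn$ is finite dimensional and abelian. In \cite{DP1}, D. Degrijse and N. Petrosyan used compatible actions to give a sufficient condition for the vanishing of differentials. They deduced a collapse theorem \cite[Theorem 1.2]{DP1} for two families of kernels. The first consists of the direct sums of two free or abelian Lie algebras. The second consists of the free products of such algebras, under the hypothesis that $\fh$ preserves every factor.

Here we fix the kernel and put no condition on the action. The \emph{length} of a spectral sequence is the least $l\geq2$ such that $d_r=0$ for all $r\geq l$. Let $\ell(\fn)$ be the supremum of the lengths over all split extensions with kernel $\fn$ and all modules on which $\fn$ acts trivially. We call $\fn$ \emph{collapsing} if $\ell(\fn)=2$.

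Our first result decides this property on the whole class generated by the two operations above. For a finite simple graph $\Gamma$, let $\fn_\Gamma$ be the Lie algebra generated by the vertices, subject to $[u,v]=0$ for adjacent $u$ and $v$. Complete graphs give abelian algebras and edgeless graphs give free ones. Joins give direct sums and disjoint unions give free products. As for graph groups (cf.\ \cite{Servatius}), we write $v\leq w$ if every neighbour of $v$ is equal or adjacent to $w$. We call $\Gamma$ \emph{balanced} if $v\le w$ always implies $w\le v$.

\begin{theorem}\label{th: graphs}
Let $k$ be any field and let $\Gamma$ and $\Gamma'$ be finite graphs.
\begin{itemize}
\item[(a)] If $\Gamma$ is balanced, then $\fn_\Gamma$ is collapsing.
\item[(b)] $\fn_\Gamma\oplus k$ is collapsing if and only if $\Gamma$ is complete.
\item[(c)] $\fn_\Gamma * k$ is collapsing if and only if $\Gamma$ is balanced.
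\item[(d)] If neither graph has a vertex adjacent to all its other vertices, then $\fn_\Gamma\oplus\fn_{\Gamma'}$ is collapsing if and only if both summands are.
\item[(e)] If neither graph has an isolated vertex, then $\fn_\Gamma*\fn_{\Gamma'}$ is collapsing if and only if both factors are.
\end{itemize}
\end{theorem}

Every join and every disjoint union of two nonempty graphs falls under one of (b)--(e). By induction, the theorem therefore settles every kernel obtained from finitely generated free and abelian Lie algebras by iterated direct sums and free products. For the two families of \cite{DP1}, now with any number of summands and with arbitrary actions, the answer is as follows.

\begin{theorem}\label{th: families}
Let $\fa,\fa_i$ be abelian and $\ff,\ff_i$ be free Lie algebras, all finitely generated, and let $s\geq1$.
\begin{itemize}
\item[(a)] If every $\ff_i$ is non-abelian, then $\fa\oplus\ff_1\oplus\dots\oplus\ff_s$ is collapsing if and only if $\fa=0$.
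\item[(b)] If $\dim\fa_i\geq2$ for every $i$, then $\fa_1*\dots*\fa_s*\ff$ is collapsing if and only if $\ff$ has rank at most one.
\item[(c)] If $\operatorname{char}k=0$ and $\ff$ is non-abelian, then $\ell(\fa\oplus\ff)=\dim\fa+2$.
\end{itemize}
\end{theorem}

Part (b) says exactly when the invariance hypothesis of \cite[Theorem 1.2(b)]{DP1} can be dropped. Part (a) contradicts \cite[Theorem 1.2(a)]{DP1} when one summand is non-abelian free and the other is nonzero abelian. That case of the cited theorem is false, and Example \ref{ex: counter} locates the error. By (c), the length in this case can be as large as the cohomological dimension of the kernel permits.

Barnes also proved that $l\leq\max\{2,\dim\fn\}$ for finite dimensional nilpotent kernels, and \cite[Theorem 1.3]{DP1} removed the nilpotency assumption. In \cite[Theorem 1.7]{DP2}, the collapse for abelian kernels was extended to reductive kernels in characteristic zero, for finite dimensional $\fh$. We sharpen both statements in characteristic zero and prove a converse to Barnes's collapse theorem.

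\begin{theorem}\label{th: length}
Let $\operatorname{char}k=0$ and let $\fn$ be a finite dimensional Lie algebra with solvable radical $\fr$.
\begin{itemize}
\item[(a)] We have $\ell(\fn)\leq\max\{2,\dim\fr\}$. If $\fr$ is abelian, then $\fn$ is collapsing.
\item[(b)] For every $m\geq3$, there is a nilpotent $\fn$ of dimension $m$ with $\ell(\fn)=m$. This length is reached with $\fh$ abelian and $M=k$.
\item[(c)] If $[\fn,\fn]\neq\fn$ and $[\fn,\fn]$ contains a nonzero central element of $\fn$, then $\fn$ is not collapsing. In particular, a nilpotent $\fn$ is collapsing if and only if it is abelian.
\end{itemize}
\end{theorem}

Split nilpotent extensions of arbitrarily large length are already in \cite{Barnes}, where they show that the bound $\dim\fh+1$ is sharp. The point of (b) is that the bound in terms of the kernel is reached in every dimension. The proofs of (b) and (c) exploit powers of the class of a central extension, in the spirit of the cohomology operations of Cairns and Jessup \cite{CJ}.

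\section{Notation and preliminary results}
We write $\fg=\fn\rtimes\fh$. Unless stated otherwise, $M$ is an $\fh$-module, viewed as a $\fg$-module. If $Q$ is a $\fg$-module or a complex of such, then $C(\fn,Q)=\Lambda\fn\otimes Q$ is the Chevalley-Eilenberg chain complex, with the diagonal action of $\fh$. We put $C(\fn)=C(\fn,k)$ and call its homology $\HH_*(\fn)$. By Cartan's formula, $x\cdot\gamma$ is a boundary for every $x\in\fg$ and every cycle $\gamma\in C(\fg)$. For background we refer to \cite{Weibel}.

Let $\DD(\fh)$ be the derived category of $\fh$-modules, and let $X$ be a chain complex of $\fh$-modules in non-negative degrees. Filtering the double complex $C^p(\fh,\Hom_k(X_q,M))$ by $p$ gives a spectral sequence
\begin{equation}\label{eq: hyper}
E_2^{p,q}=\Ext^p_\fh(\HH_q(X),M)\Rightarrow\Hom_{\DD(\fh)}(X,M[p+q]).
\end{equation}
From $E_2$ on, it depends only on the isomorphism class of $X$ in $\DD(\fh)$. For $X=C(\fn)$, the total complex is $C^*(\fg,M)$ and \eqref{eq: hyper} is the Hochschild-Serre spectral sequence.

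We need some standard facts on a free product $\fn=\fn_1*\fn_2$. Let $U,U_1,U_2$ be the enveloping algebras and $J,J_1,J_2$ their augmentation ideals. Then $J=UJ_1\oplus UJ_2$, and $\HH_q(\fn)=\HH_q(\fn_1)\oplus\HH_q(\fn_2)$ for $q\geq1$. The basis of alternating words shows that $U=U_1\oplus I$, where the two-sided ideal $I$ generated by $\fn_2$ is a free $U_1$-bimodule. By the tensor identity, $I$ is a free $U_1$-module under the adjoint action.

For a graph $\Gamma$, the vertices form a basis of the abelianization $V$ of $\fn_\Gamma$. By \cite[Theorems 1.2 and 1.4]{BHS}, the equivariant map $C(\fn_\Gamma)\to C(V)=\Lambda V$ induces an identification
\begin{equation}\label{eq: cliques}
\HH_q(\fn_\Gamma)=\operatorname{span}\{v_1\wedge\dots\wedge v_q \mid \{v_1,\dots,v_q\}\text{ is a clique}\}\subseteq\Lambda^qV .
\end{equation}

\begin{lemma}\label{lem: centre}
If no vertex of $\Gamma$ is adjacent to all the others, then $\fn_\Gamma$ has zero centre.
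\end{lemma}
\begin{proof}
The algebra $U(\fn_\Gamma)$ is the monoid algebra of the partially commutative monoid on $\Gamma$, which is cancellative. Let $w$ be a monomial occurring in a central element. Given a vertex $v$, choose a vertex $u\neq v$ not adjacent to it. For every $N$ there is a monomial $w'$ with $u^Nw=w'u^N$. Deleting all letters other than $u$ and $v$ gives an equation in a free monoid. For large $N$, this equation shows that $v$ does not occur in $w$. So all central elements are scalars, and $\fn_\Gamma$ contains no nonzero scalar.
\end{proof}

We call a Lie algebra $\fn$ \emph{one-ended} if $\HH^0(\fn,F)=\HH^1(\fn,F)=0$ for every free $U(\fn)$-module $F$.

\begin{lemma}\label{lem: oneended}
If $\Gamma$ is connected and has an edge, then $\fn_\Gamma$ is one-ended.
\end{lemma}
\begin{proof}
For every edge $\{u,v\}$, the module $F$ is free over the polynomial ring $k[u,v]$. Hence $u$ acts injectively and $\HH^0$ vanishes. A $1$-cocycle $f$ satisfies $uf(v)=vf(u)$, so $f(u)=uy$ and $f(v)=vy$ for some $y\in F$. Either equation determines $y$. By connectedness, $y$ is the same for all edges, and $f$ is its coboundary.
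\end{proof}

\section{Formal actions}
We begin with a version of \cite[Theorem 1.1]{DP1} that has a weaker hypothesis and a stronger conclusion. It is plain homological algebra, and $M$ may be any $\fg$-module in it.

\begin{proposition}\label{prop: cut}
Let $F$ be a free $U(\fn)$-resolution of $k$ with a compatible action of $\fh$ in the sense of \cite{DP1}, for instance the Chevalley-Eilenberg resolution. Put $K=\Hom_\fn(F,M)$. Suppose that the exact sequence of $\fh$-modules
\[ 0\to\ker d^{q-1}\to K^{q-1}\xrightarrow{d^{q-1}}K^q\to\coker d^{q-1}\to0 \]
has zero class in $\Ext^2_\fh$, as it does when $d^{q-1}=0$. Then $d_r^{p,j}=0$ for all $p$, all $r\geq2$ and all $j$ with $q\leq j\leq q+r-2$.
\end{proposition}
\begin{proof}
By \cite[Section 5]{DP1}, the Hochschild-Serre spectral sequence is the hypercohomology spectral sequence of $K$. Put $K'=(K^{q-1}\to K^q\to\cdots)$ and $K''=(K^{q-1}\to K^q)$. Of the chain maps $K\leftarrow K'\to K''$, the first is an isomorphism on $\tau_{\geq q}$ and the second on $\tau_{<q}$. The connecting morphism $\tau_{\geq q}K''\to\tau_{<q}K''[1]$ is the given class up to sign, so it is zero. By naturality, the connecting morphisms of $K'$ and $K$ vanish as well. Hence $K\cong\tau_{<q}K\oplus\tau_{\geq q}K$ in $\DD(\fh)$, and no differential goes from a row $\geq q$ to a row $<q$.
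\end{proof}

Now let $\fn$ act trivially on $M$, and use the Chevalley-Eilenberg resolution. Then $d^0=0$. If $\dim\fn=n<\infty$, then $d^{n-1}$ is zero or surjective. So, as observed in \cite{DP1},
\begin{equation}\label{eq: edges}
\text{no $d_r$ with $r\geq2$ enters row $0$ or leaves row $\dim\fn$.}
\end{equation}

To classify kernels, we need a condition that is also necessary.

\begin{definition}\rm
A complex $X$ as in \eqref{eq: hyper} is \emph{formal} if $X\cong\bigoplus_q\HH_q(X)[q]$ in $\DD(\fh)$. A \emph{$q$-projection} is a morphism $X\to\HH_q(X)[q]$ in $\DD(\fh)$ that induces the identity on $\HH_q$. An action of $\fh$ on $\fn$ is \emph{formal} if $C(\fn)$ is formal.
\end{definition}

The next lemma is Deligne's degeneration criterion \cite{Deligne}; compare \cite[Section 4]{DP2}.

\begin{lemma}\label{lem: deligne}
The following are equivalent: {\rm(i)} the sequence \eqref{eq: hyper} collapses at $E_2$ for every $M$; {\rm(ii)} $X$ has a $q$-projection for every $q$; {\rm(iii)} $X$ is formal.
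\end{lemma}
\begin{proof}
Assume (i) and take $M=\HH_q(X)$. The identity in $E_2^{0,q}$ survives, and so it comes from a $q$-projection. Given (ii), the product of the projections is the isomorphism required in (iii). Clearly (iii) implies (i).
\end{proof}

Thus $\fn$ is collapsing if and only if every action on it is formal. By restriction, it suffices to test $\fh=\Der(\fn)$. Finite direct sums and tensor products of formal complexes are formal, as is any complex with homology in a single degree.

\begin{lemma}\label{lem: split}
Let $f:X\to X'$ be a map of complexes of $\fh$-modules with $X'$ formal. If $\HH_q(f)$ is a split injection of $\fh$-modules, then $X$ has a $q$-projection. In particular, retracts of formal complexes are formal.
\end{lemma}
\begin{proof}
Compose $f$ with a $q$-projection of $X'$ and a left inverse of $\HH_q(f)$.
\end{proof}

The following twisting operation will let us remove the non-linear part of an action. Let $V$ be an $\fh$-module, regarded as an abelian Lie algebra. Let $S=U(V)$, with augmentation ideal $S_+$, and let $c:\fh\to S_+$ be a $1$-cocycle. For a $V\rtimes\fh$-module $Q$, let $Q^c$ be the same $S$-module, with $\alpha\in\fh$ acting by $x\mapsto\alpha x-c_\alpha x$. This is again a $V\rtimes\fh$-module, because $S$ is commutative and $c$ is a cocycle.

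\begin{lemma}\label{lem: twist}
For every bounded complex $Y$ of $V\rtimes\fh$-modules, $C(V,Y)\cong C(V,Y^c)$ in $\DD(\fh)$.
\end{lemma}
\begin{proof}
Choose a free $U(V\rtimes\fh)$-resolution $F\to Y$. Then $F\to Y$ and $F^c\to Y^c$ are equivariant resolutions by free $S$-modules. Hence $C(V,Y)\cong F/S_+F$ and $C(V,Y^c)\cong F^c/S_+F^c$ in $\DD(\fh)$. These two quotients are the same complex of $\fh$-modules, since $c_\alpha\in S_+$.
\end{proof}

\section{Constructing formal and non-formal actions}

\begin{proposition}\label{prop: balanced}
If $\Gamma$ is balanced, then $\HH_q(\fn_\Gamma)\subseteq\Lambda^qV$ has a $\Der(\fn_\Gamma)$-stable complement for every $q$, and $\fn_\Gamma$ is collapsing.
\end{proposition}
\begin{proof}
Let a derivation $\alpha$ act on $V$ by $\alpha(v)=\sum_w\lambda_{wv}w$. Suppose that $\lambda_{wv}\neq0$ with $w\neq v$. If $u\neq w$ is a neighbour of $v$, then $w\wedge u$ has coefficient $\lambda_{wv}$ in $\alpha(v\wedge u)\in\HH_2(\fn_\Gamma)$. By \eqref{eq: cliques}, $w$ is adjacent to $u$. Thus $v\leq w$, and hence $w\leq v$.

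Let $A$ be a set of vertices with $v\in A$ and $w\notin A$. Since $w\le v$, if $(A\setminus\{v\})\cup\{w\}$ is a clique, then so is $A$. Therefore $\alpha$ preserves the span of the non-cliques, which is the required complement. Now apply Lemma \ref{lem: split} to $C(\fn_\Gamma)\to\Lambda V$.
\end{proof}

The next three statements concern arbitrary Lie algebras.

\begin{proposition}\label{prop: sum}
If $\fn_1$ and $\fn_2$ have zero centre, then $\fn_1\oplus\fn_2$ is collapsing if and only if $\fn_1$ and $\fn_2$ are.
\end{proposition}
\begin{proof}
Let $\alpha$ be a derivation, $x\in\fn_1$ and $y\in\fn_2$. The two terms of $[\alpha x,y]+[x,\alpha y]=0$ lie in different summands, so both vanish. As the centres are zero, $\alpha$ preserves each summand. Hence $C(\fn_1\oplus\fn_2)=C(\fn_1)\otimes C(\fn_2)$ equivariantly, which gives one implication (cf.\ \cite[Corollary 1.4]{DP2}). For the other, $C(\fn_i)$ is a retract of this complex over $\Der(\fn_i)$.
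\end{proof}

\begin{lemma}\label{lem: der}
Let $\fn=\fn_1*\fn_2$ with $\fn_1$ one-ended, and let $\alpha\in\Der(\fn)$. There are unique $\alpha_1\in\Der(\fn_1)$ and $y_\alpha\in I$ such that
\[ \alpha(x)=\alpha_1(x)+y_\alpha x-xy_\alpha\qquad\text{for all }x\in\fn_1. \]
In particular, $\alpha$ preserves the ideal of $\fn$ generated by $\fn_1$, and also the ideal generated by $[\fn_1,\fn_1]$.
\end{lemma}
\begin{proof}
Decompose $\alpha|_{\fn_1}$ along $U=U_1\oplus I$. The first component is a derivation of $\fn_1$. The second is a $1$-cocycle with values in the free module $I$, so it is the coboundary of a unique element. Let $\mathfrak b$ be $\fn_1$ or $[\fn_1,\fn_1]$, and let $\langle\mathfrak b\rangle$ be the ideal it generates. For $x\in\mathfrak b$, the formula shows that $\alpha(x)$ vanishes in $U(\fn/\langle\mathfrak b\rangle)$. Hence $\alpha(x)\in\langle\mathfrak b\rangle$.
\end{proof}

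\begin{proposition}\label{prop: free product}
Let $\fn=\fn_1*\dots*\fn_s$.
\begin{itemize}
\item[(a)] If $\fh$ preserves the kernel of each projection $\fn\to\fn_i$, then the length for $\fn\rtimes\fh$ is the maximum of the lengths for the $\fn_i\rtimes\fh$, with the same coefficients.
\item[(b)] If every $\fn_i$ is one-ended, then $\ell(\fn)=\max_i\ell(\fn_i)$.
\end{itemize}
\end{proposition}
\begin{proof}
In (a), the projections give an equivariant quasi-isomorphism from $C(\fn)$ to $k\oplus\bigoplus_iC_{\geq1}(\fn_i)$. In (b), every action satisfies the hypothesis of (a) by Lemma \ref{lem: der}. Moreover, every action on $\fn_i$ extends to $\fn$ by zero on the other factors.
\end{proof}

Part (a) contains \cite[Theorem 1.2(b)]{DP1}. It does not apply to all actions on $\fa*k$, since a derivation can send the free generator to an arbitrary element. The next proof deals with this case. The element $c_\alpha$ in it is, up to a constant term, an abelianized Fox derivative \cite{Fox}.

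\begin{proposition}\label{prop: key}
If $\fa$ is abelian and $2\leq\dim\fa<\infty$, then $\fm=\fa*kz$ is collapsing.
\end{proposition}
\begin{proof}
Put $\fh=\Der(\fm)$ and $U=U(\fm)$, with augmentation ideal $J$. Let $V=\fa\oplus kz$ be the abelianization of $\fm$, and let $S=U(V)$. By Lemma \ref{lem: oneended}, we can apply Lemma \ref{lem: der} with $\fn_1=\fa$. The resulting $y_\alpha\in J$ depends linearly on $\alpha$.

\emph{Step 1: a two-term model.} Put $P=U/U\fa$ and $N=J/U\fa$. Since $J=U\fa\oplus Uz$, the module $N$ is free on the class of $z$. Define $\underline\alpha(u)=\alpha(u)+uy_\alpha$ for $u\in U$. For $x\in\fa$ we find
\[ \underline\alpha(ux)=\alpha(u)x+u\alpha_1(x)+uy_\alpha x\in U\fa. \]
So $\underline\alpha$ acts on $P$. Its image lies in $N$, and $\underline\alpha(up)=\alpha(u)p+u\underline\alpha(p)$ for $u\in U$ and $p\in P$. It follows that $[\underline\alpha,\underline\beta]-\underline{[\alpha,\beta]}$ is a $U$-linear map $P\to N$. This map is zero, because $\fa$ kills the generator of $P$ and kills no nonzero element of $N$. Hence $0\to N\to P\to k\to0$ is an exact sequence of $\fm\rtimes\fh$-modules.

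Applying $S\otimes_U-$ to $N\to P$ gives a complex of $V\rtimes\fh$-modules
\[ Y=\big(Se\longrightarrow S/\fa S=k[z]\big),\qquad e\mapsto z, \]
in degrees $1$ and $0$, where $Se$ is free on $e$. We have equivariant maps
\[ C(\fm)\longleftarrow C(\fm,N\to P)\longrightarrow C(V,Y). \]
The first is clearly a quasi-isomorphism. So is the second, by Shapiro's lemma. Indeed, $N$ and $Se$ are induced from the trivial module of the zero subalgebra, while $P$ and $S/\fa S$ are induced from the trivial module of $\fa$.

\emph{Step 2: removing the non-linear part.} By Lemma \ref{lem: der}, the subspace $\fa\subseteq V$ is $\fh$-stable. Let $\eta$ be the character of $\fh$ on $V/\fa$, and define $c_\alpha\in S$ by
\[ \underline\alpha(e)=(\eta(\alpha)+c_\alpha)e. \]
Since $Se$ is an $\fh$-module and $\eta$ is a character, $c_{[\alpha,\beta]}=\alpha(c_\beta)-\beta(c_\alpha)$. Let $\bar y_\alpha=\underline\alpha(1)$ be the image of $y_\alpha$ in $k[z]$; it has no constant term. Equivariance of $e\mapsto z$ gives
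\[ (\eta(\alpha)+c_\alpha)z=\eta(\alpha)z+z\bar y_\alpha\quad\text{in }k[z]. \]
Thus $c_\alpha\equiv\bar y_\alpha$ modulo $\fa S$, and in particular $c_\alpha\in S_+$. By Lemma \ref{lem: twist}, $C(\fm)\cong C(V,Y^c)$ in $\DD(\fh)$. On the generators of $Y^c$, the action is simply $\alpha\cdot e=\eta(\alpha)e$ and $\alpha\cdot1=0$.

\emph{Step 3: weights.} Give $V$ and $e$ weight one, and give $1\in k[z]$ weight zero. This grades $C(V,Y^c)$, and by Step 2 the grading is preserved by $\fh$. The term $k[z]$ contributes $\Lambda^q\fa$ to the homology in degree $q$, and the term $Se$ contributes $ke$ in degree one. So the homology in degree $q$ has weight $q$. The summand of weight $q$ therefore has homology in degree $q$ only, and projecting onto it yields a $q$-projection.
\end{proof}

All failures of collapse in Theorem \ref{th: graphs} come from one obstruction. If $b\leq c$ are distinct vertices, then sending $b$ to $c$ and all other vertices to zero defines a derivation $D$ of $\fn_\Gamma$.

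\begin{lemma}\label{lem: obstruction}
In this situation, let $a$ be a neighbour of $c$ that is neither equal nor adjacent to $b$. Let $T$ be a derivation with image in $[\fn_\Gamma,\fn_\Gamma]$. Suppose that $[D,T]=0$ and that $T(z)=[a,b]$ for some vertex $z\neq b$. Then $d_2^{0,2}\neq0$ for $\fh=kD\oplus kT$ and $M=k$.
\end{lemma}
\begin{proof}
Consider $\psi=a^*\wedge c^*\in\HH^2(\fn_\Gamma,k)$. The derivation $T$ acts trivially on $V$, and $\psi\circ D=a^*\wedge b^*$ vanishes on all cliques. So $\psi\in E_2^{0,2}$ by \eqref{eq: cliques}. In $C(\fg)$, the chain $\gamma=a\wedge b-T\wedge z$ is a cycle. Hence $D\cdot\gamma=a\wedge c$ is a boundary. Since $\psi(a\wedge c)=1$, the class $\psi$ does not extend to $\fg$. As $\dim\fh=2$, this forces $d_2\psi\neq0$.
\end{proof}

\begin{example}\label{ex: counter}\rm
Let $\fn=\ff\oplus kc$, where $\ff$ is free on $a$ and $b$. Take $T=-\ad b$ and $z=a$. Then $[D,T]=-\ad c=0$, so the spectral sequence of $\fn\rtimes k^2$ with trivial coefficients does not collapse. As a check, the Gysin sequence of the central element $c$ gives $\dim\HH^2(\fg,k)=6$, whereas $E_2^{2,0}$, $E_2^{1,1}$ and $E_2^{0,2}$ have dimensions $1$, $4$ and $2$.

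The error in \cite{DP1} is the commutation relation asserted at the end of its Example 4.9. For the operators defined there, $[\underline D,\underline T]$ sends $1\otimes a$ to $a\otimes c-c\otimes a$, although $[D,T]=0$.
\end{example}

\section{Collapse and length of the Hochschild-Serre spectral sequence}

\begin{proof}[Proof of Theorem \ref{th: graphs}]
Part (a) is Proposition \ref{prop: balanced}. Part (d) follows from Lemma \ref{lem: centre} and Proposition \ref{prop: sum}. For (e), apply Lemma \ref{lem: oneended} and Proposition \ref{prop: free product}(b) to the connected components.

(b) Complete graphs are balanced, which gives one implication. If $\Gamma$ is not complete, choose distinct non-adjacent vertices $a$ and $b$, and let $c$ be the new central vertex. Then Lemma \ref{lem: obstruction} applies with $T=-\ad b$ and $z=a$.

(c) Let $\fn=\fn_\Gamma*kz$. Suppose first that $\Gamma$ is not balanced. Then there are vertices with $b\leq c$ and $c\not\leq b$. So some neighbour $a$ of $c$ is neither equal nor adjacent to $b$. Let $T$ send $z$ to $[a,b]$ and all other vertices to zero. We have $[D,T](z)=[a,c]=0$, and $[D,T]$ kills the other vertices too. By Lemma \ref{lem: obstruction}, $\fn$ is not collapsing.

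Now let $\Gamma$ be balanced. If it has no edges, then the graph of $\fn$ is edgeless, hence balanced, and (a) applies. Otherwise $\Gamma$ has no isolated vertex, since such a vertex $b$ would satisfy $b\le c$ and $c\not\le b$ for an endpoint $c$ of an edge. So the components $\Gamma_1,\dots,\Gamma_s$ are balanced and each has an edge. Put $\fn_i=\fn_{\Gamma_i}$, let $V_i$ be its abelianization, and let $\fh=\Der(\fn)$.

Consider the quotient $\fm_i=V_i*kz$ of $\fn$. The kernel of $\fn\to\fm_i$ is generated by $[\fn_i,\fn_i]$ and the $\fn_j$ with $j\neq i$. It is $\fh$-stable by Lemma \ref{lem: der}. We thus get an equivariant map $C(\fn)\to\bigoplus_iC(\fm_i)$, whose target is formal by Proposition \ref{prop: key}. On $\HH_q$ with $q\geq2$, this map is the direct sum of the inclusions
\[ \HH_q(\fn_i)\subseteq\Lambda^qV_i=\HH_q(\fm_i). \]
By Lemma \ref{lem: der}, every $\alpha\in\fh$ acts on $V_i\subseteq\HH_1(\fm_i)$ as a derivation of $\fn_i$ does. So these inclusions split over $\fh$, by Proposition \ref{prop: balanced}. Lemma \ref{lem: split} now gives $q$-projections of $C(\fn)$ for all $q\geq2$. For $q\leq1$, they are given by $C(\fn)\to\Lambda\HH_1(\fn)$. Hence $\fn$ is collapsing.
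\end{proof}

\begin{proof}[Proof of Theorem \ref{th: families}]
Part (a) follows from Theorem \ref{th: graphs}(a), (b) and (d). For (b), note that a nonempty disjoint union of complete graphs with at least two vertices each is balanced. It stops being balanced once isolated vertices are added. Now use Theorem \ref{th: graphs}(a) and (c).

(c) Put $\fn=\fa\oplus\ff$ and $n=\dim\fa$. The homology of $\fn$ vanishes above degree $n+1$, so $\ell(\fn)\leq n+2$ by \eqref{eq: edges}. For the lower bound we may assume $n\geq1$. Let $t_1,\dots,t_n$ be a basis of $\fa$, and let $a,b$ be two of the free generators of $\ff$. Define derivations by
\[ D_i(b)=t_i,\qquad T(a)=(\ad b)^na, \]
sending all other generators to zero. They span an abelian Lie algebra $\fh$ of dimension $n+1$. Take $M=k$. The class $\psi=a^*\wedge t_1^*\wedge\dots\wedge t_n^*$ is $\fh$-invariant, because no clique contains both $a$ and $b$. So $\psi\in E_2^{0,n+1}$.

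We first show that $\psi$ does not extend to $\fg$. Let $A\subseteq\fg$ be the span of the elements $(\ad b)^ja$, and let $W\subseteq\fg$ be the span of the $D_i$ and the $t_i$. The elements of $W$ commute with each other and with $A$. So $A\otimes\Lambda^nW$ consists of cycles. The element $b$ acts on this space as $\beta+\nu$, where $\beta$ and $\nu$ are its commuting actions on the two factors. The image of $\beta+\nu$ consists of boundaries, and hence so does the image of $\beta^n-(-\nu)^n$. For $\gamma=a\wedge D_1\wedge\dots\wedge D_n$ we have
\[ \beta^n\gamma=T\cdot\gamma,\qquad(-\nu)^n\gamma=n!\,a\wedge t_1\wedge\dots\wedge t_n. \]
The first of these is a boundary, so the second is one too. Since $\psi$ does not vanish on it, $\psi$ does not extend.

Next, grade $\fg$ by $\mathbb Z^2$. Give $a,b,D_i,T$ the degrees $(1,0)$, $(0,1)$, $(0,-1)$, $(0,n)$, and give the other generators degree zero. The differentials respect this grading, and $\psi$ is dual to a clique of degree $(1,0)$. Consider a basis element of $\Lambda^r\fh\otimes\HH_*(\fn)$ of degree $(1,0)$ with $r>0$. Its clique contains $a$ and therefore not $b$. So its factor in $\Lambda^r\fh$ has degree zero, which forces $r=n+1$. Hence $d_{n+1}$ is the only differential that can be nonzero on $\psi$. We conclude that $d_{n+1}\psi\neq0$ and $\ell(\fn)=n+2$.
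\end{proof}

In the last proof, we use the Hochschild-Serre filtration of $C^*(\fg,M)$ directly. Its term $F^p$ consists of the cochains that vanish whenever all but at most $p-1$ of their arguments lie in $\fn$.

\begin{proof}[Proof of Theorem \ref{th: length}]
(a) Put $m=\dim\fr$. Let $\fs$ be a Levi subalgebra of $\fn$, and let $\fc$ be its centralizer in $\fg$. Whitehead's lemma $\HH^1(\fs,\fn)=0$ gives $\fg=\fn+\fc$. Choose a vector space complement $W\subseteq\fc$ to $\fn$. The relative complex $R=C^*(\fg,\fs;M)$ inherits the filtration. Since $\fg/\fs=W\oplus\fn/\fs$ as $\fs$-modules, with $W$ trivial, its spectral sequence has
\[ E_1^{p,q}(R)=\Hom_k\big(\Lambda^pW,\HH^q(\fn,\fs;k)\otimes M\big). \]
This is concentrated in the rows $0\leq q\leq m$.

The radical $\fr$ is an ideal of $\fg$, and the semisimple ideal $\fn/\fr$ is a direct summand of $\fg/\fr$. So the projection $\fn\to\fs$ extends to a homomorphism $\rho:\fg\to\fs$. Let $B=(\Lambda\fs^*)^\fs=\HH^*(\fs,k)$, placed in filtration zero. Then $\omega\otimes f\mapsto\rho^*\omega\wedge f$ is a filtered chain map $B\otimes R\to C^*(\fg,M)$. By \cite[Theorems 12 and 13]{HS}, the product map $B\otimes\HH^*(\fn,\fs;k)\to\HH^*(\fn,k)$ is bijective. Hence $E_r\cong B\otimes E_r(R)$ for all $r\geq1$, compatibly with the differentials.

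Row $0$ of $E_r(R)$ appears in row $0$ of $E_r$. Row $m$ of $E_r(R)$, multiplied by the top class of $B$, appears in row $\dim\fn$ of $E_r$. By \eqref{eq: edges}, a nonzero differential $d_r$ of $E_r(R)$ with $r\geq2$ must start in a row $\leq m-1$ and end in a row $\geq1$. This gives $r\leq m-1$ and proves the bound.

If $\fr$ is abelian, then $[\fn,\fn]=\fs\oplus[\fs,\fr]$ is a complement to $\fc\cap\fn=\fr^\fs$ in $\fn$. So $\fc\cong\fg/[\fn,\fn]$, which is a split extension of $\fh$. We may therefore take $W$ to be a subalgebra. Then $R$ is the total complex of $C^*(W,C^*(\fn,\fs;M))$. Its vertical differential is zero because $\fr$ is abelian. Hence $E_r(R)$ and $E_r$ collapse at the second page.

(b) Put $N=m-1$ and $n=\lfloor N/2\rfloor$. Let $(W_0,e)$ and $(W_0',e')$ be two copies of a symplectic space of dimension $2n$. If $N$ is even, put $W=W_0$, $W'=W_0'$ and $\theta=e'$. If $N$ is odd, form $W$ and $W'$ by adding lines with coordinates $t$ and $t'$, and put $\theta=e'+t'\wedge t$. In both cases, $\Omega=e-\theta$ is a symplectic form on $W\oplus W'$. Let $\fg$ be the corresponding Heisenberg algebra, so that
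\[ C^*(\fg,k)=\Lambda(W\oplus W')^*\otimes\Lambda(\zeta),\qquad d\zeta=\Omega. \]
The preimage $\fn$ of $W$ is a nilpotent ideal of dimension $m$. The diagonal of $W_0\oplus W_0'$, together with the extra line of $W'$ when $N$ is odd, spans an isotropic complement to $W$. So the extension splits, with $\fh$ abelian of dimension $N$.

Choose $0\neq x\in W_0^*$ and define an $(N-1)$-form by
\[ \Psi=x\sum_{i+j=n-1}e^i\theta^j\quad(N\text{ even}),\qquad\Psi=\sum_{i+j=n}e^i\theta^j\quad(N\text{ odd}). \]
Then $d(\zeta\Psi)=\Omega\Psi$ equals $-x\,e'^{\,n}$ in the first case and $-(n+1)e'^{\,n}t't$ in the second. Both lie in $F^N$, so $\zeta\Psi$ defines a class in $E_N^{0,N}$. Suppose that $d_N$ kills this class. As $\dim\fh=N$, the class of $(\zeta\Psi)|_\fn$ is then the restriction of a class in $\HH^N(\fg,k)$.

In characteristic zero, multiplication by $\Omega$ is injective on $(N-1)$-forms of the $2N$-dimensional space $W\oplus W'$. So no $N$-cocycle of $\fg$ involves $\zeta$. No coboundary of $\fn$ involves $\zeta$ either. But $\Psi|_W$ equals $xe^{n-1}$ or $e^n$, which is nonzero. This is a contradiction. Hence $d_{m-1}\neq0$, and $\ell(\fn)=m$ by (a).

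(c) Let $z\in[\fn,\fn]$ be nonzero and central, and put $\fq=\fn/kz$. Let $e$ be a $2$-cocycle of $\fq$ that defines the central extension $\fn$. Let $s\geq1$ be minimal such that $[e]^s=0$ in $\HH^*(\fq,k)$. Choose $0\neq x\in\HH^1(\fq,k)=\HH^1(\fn,k)$. Let $\fq',e',x'$ be copies of these data, and let $\tau$ be the coordinate on the last summand of $\fq\oplus\fq'\oplus k$. Define $\fg$ as the central extension of this direct sum by the cocycle
\[ e-e'-\tau\wedge(x-x'). \]
The preimage of $\fq$ is an ideal isomorphic to $\fn$, with quotient $\fh=\fq'\oplus k$. The cocycle vanishes on the subalgebra $\{(y,y,\lambda)\}$, so this extension splits. Moreover $[\fg,\fn]\subseteq[\fn,\fn]$, so $\fh$ acts trivially on $\HH^1(\fn,k)$.

In $\HH^*(\fg,k)$ we have $[e]=[e'+\tau(x-x')]$. Raising this to the power $s$ gives
\[ 0=s\,\big[e'^{\,s-1}\tau(x-x')\big]. \]
So the cocycle $e'^{\,s-1}\tau(x-x')\in F^{2s-1}$ represents zero in $E_\infty^{2s-1,1}$. In
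\[ E_2^{2s-1,1}=\HH^{2s-1}(\fh,k)\otimes\HH^1(\fn,k) \]
it represents $[e'^{\,s-1}\tau]\otimes x$. This is nonzero by the minimality of $s$ and the K\"unneth formula. Hence $E_2\neq E_\infty$.

Finally, every non-abelian nilpotent Lie algebra satisfies both hypotheses of (c), and abelian ones are collapsing by (a).
\end{proof}

\begin{remark}\rm
Two questions are not settled here.
\begin{itemize}
\item[-] Theorem \ref{th: graphs} reduces the classification of all collapsing algebras $\fn_\Gamma$ to connected graphs with connected complement. Among those, it decides only the balanced ones. The others do not arise from direct sums and free products of free and abelian algebras.
\item[-] Theorem \ref{th: length} is proved only in characteristic zero. We do not know whether its parts (b) and (c) hold over every field.
\end{itemize}
\end{remark}

\end{document}
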